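\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xR}{\mathbb{R}}
\newcommand{\xN}{\mathbb{N}}
\newcommand{\xZ}{\mathbb{Z}}
\newcommand{\xQ}{\mathbb{Q}}
\newcommand{\xT}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\title{Undecidability of robust stability for periodic networks of\\ telegrapher's equations or difference-delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider networks of lossless telegrapher's equations whose boundary couplings oscillate sinusoidally in time. For constant couplings, the Hale--Silkowski criterion decides in finitely many operations whether exponential stability survives small errors on the delays. We show that no such criterion exists in the periodic case. The problem is algorithmically undecidable, already for a fixed number of lines, rational data, and nominal delays all equal to the period. The same is true of stability for all delays, and of stability at all modulation frequencies for prescribed, rationally independent delays. The results carry over to periodic difference-delay equations. The proof encodes Diophantine equations in the bottom of the spectrum of Harper's operator.
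\end{abstract}

\section{Introduction}

Linearizing a circuit with transmission lines around a periodic regime leads, at high frequency, to a network of telegrapher's equations with periodic couplings. Equivalently, it leads to a difference-delay system
\[
z(t)=\sum_{k=1}^N D_k(\omega t)\,z(t-\tau_k),
\]
where the matrices $D_k$ are $2\pi$-periodic. The length of a line is never known exactly, and an arbitrarily small change in the delays can destabilize such a system. The property needed in practice is therefore \emph{strong} stability, that is, exponential stability for all delays close to the nominal ones.

For constant $D_k$ the matter was settled in the 1970s. The Henry--Hale theorem characterizes stability for given delays, and the Hale--Silkowski criterion characterizes strong stability by an algebraic condition on the matrices \cite{Henry,Hale}. See \cite{BC,CoNg} for their role in the theory of hyperbolic systems, and \cite{CGM} for recent work on distributed delays.

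Much effort has gone into finding time-varying counterparts. Baratchart, Fueyo, Lebeau and Pomet \cite{BFLP} proved that dissipative couplings give exponential stability whatever the delays. Their condition is easy to test, but it is only sufficient. Chitour, Mazanti and Sigalotti \cite{CMS} characterized stability by the growth of sums of arbitrarily long matrix products, and extended the Hale--Silkowski criterion in these terms to arbitrary switching. For smooth periodic coefficients, Baratchart, Fueyo and Pomet \cite{BFP} generalized the Henry--Hale theorem, replacing the characteristic matrix by an operator on $\ell^2(\xZ)$. These exact conditions involve infinitely many products or infinitely many harmonics. This leaves the question whether some test is both exact, like those of \cite{CMS,BFP}, and finite, like that of \cite{BFLP}.

We answer this question in the negative for strong stability. From any Turing machine we construct a network with a fixed number of lines and couplings $A_0+A_1\cos\omega t+A_2\sin\omega t$, where only the rational matrix $A_0$ depends on the machine. If the machine runs forever, the network is exponentially stable for all delays and all frequencies. If it halts, the network has exponentially growing solutions for almost all delays in an open set that accumulates at the nominal delays. Thus no algorithm decides strong stability. Moreover, every family of sufficient conditions with checkable certificates misses some network that is stable for all delays.

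The closest earlier results that we know of are the NP-hardness of delay-independent stability for time-invariant delay systems \cite{TO}, and the undecidability of boundedness of all products of two matrices \cite{BT}. In the latter the computation is carried by an arbitrary switching signal, whereas here the time dependence is one prescribed sinusoid. Decision problems for norms, positivity and spectra in other operator algebras are studied in \cite{FNT,MSZ,CPW}.

The proof is a reduction from Hilbert's tenth problem \cite{Mat}. Modulation and delay commute up to the phase $e^{\ii\omega\tau}$. When this phase is close to $1$, a simple combination of the two, known as Harper's operator, behaves like a harmonic oscillator \cite{HS}. Its levels supply the integers. The idea of forcing real unknowns to be nearly integers goes back to Richardson \cite{Ri}, and oscillator levels were used as Diophantine unknowns by Kieu \cite{Ki}, with one oscillator per unknown. Three further devices are needed here. A periodic system has only one modulation, so we test the unknowns one after the other by a cascade of narrow filters. The delays are independent, so we use the return direction of each line to dissipate energy whenever lines that should match do not. Finally, notch filters confine an unstable mode to finitely many harmonics, which makes the instability persist on an open set of parameters.

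Section~\ref{sec:pb} describes the systems and the notions of stability. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\section{Problem statement}\label{sec:pb}

We write $\xN=\{0,1,\dots\}$ and $\xT=\xR/2\pi\xZ$. For an operator $X$, we put $\re X=(X+X^*)/2$ and $\im X=(X-X^*)/2\ii$.

\subsection{A periodic network of hyperbolic equations}

We use the model of \cite{BFLP}, with $N$ lines of characteristic impedance $1$ and delays $\tau=(\tau_1,\dots,\tau_N)\in(0,\infty)^N$. The voltage and current in line $k$ satisfy
\begin{equation}\label{eq:tel}
\tau_k\,\partial_t v_k=-\partial_x i_k,\qquad \tau_k\,\partial_t i_k=-\partial_x v_k,\qquad t>0,\quad 0<x<1 .
\end{equation}
Their boundary values are collected in $\mathbf V(t)=(v(t,0),v(t,1))$ and $\mathbf I(t)=(-i(t,0),i(t,1))$. These two vectors of $\xR^{2N}$ are coupled by
\begin{equation}\label{eq:bc}
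\mathbf V(t)=\mathbf A(t)\,\mathbf I(t),\qquad \mathbf A(t)=A_0+A_1\cos\omega t+A_2\sin\omega t,\qquad \omega>0 .
\end{equation}

\begin{assumption}\label{ass}
The matrices $A_0,A_1,A_2$ have rational entries, and $Id+\mathbf A(t)$ is invertible for all $t$.
\end{assumption}

\subsection{The associated difference-delay equations}

Each line carries a forward wave $(v_k+i_k)/2$ and a backward wave $(v_k-i_k)/2$, both with transit time $\tau_k$. The waves arriving at the ends of the lines form the vector $\mathbf a=(\mathbf V+\mathbf I)/2$, and the departing ones form $\mathbf b=(\mathbf V-\mathbf I)/2$. System \eqref{eq:tel}-\eqref{eq:bc} then reads
\begin{equation}\label{eq:waves}
a_k(t)=b_{N+k}(t-\tau_k),\qquad a_{N+k}(t)=b_k(t-\tau_k),\qquad
\mathbf b=\bigl(Id-2(Id+\mathbf A)^{-1}\bigr)\mathbf a .
\end{equation}
This determines a unique solution, step by step, from initial data in $L^2([0,1],\xR^{2N})$; see \cite[\S2]{BFLP}. Eliminating $\mathbf a$ gives
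\begin{equation}\label{eq:dd}
\mathbf b(t)=\sum_{k=1}^N D_k(\omega t)\,\mathbf b(t-\tau_k),
\end{equation}
where only columns $k$ and $N+k$ of $D_k$ may be nonzero.

\subsection{Exponential stability: definitions}

\begin{definition}
The network is \emph{exponentially stable} if there are $C,\gamma>0$ such that all solutions satisfy
\[
\|(v,i)(t,\cdot)\|_{L^2}\le Ce^{-\gamma t}\|(v,i)(0,\cdot)\|_{L^2},\qquad t\ge0 .
\]
It is \emph{exponentially unstable} if $\limsup_{t\to\infty}t^{-1}\log\|(v,i)(t,\cdot)\|_{L^2}>0$ for some solution. For fixed $\omega$, it is \emph{strongly stable} at $\tau^0$ if it is exponentially stable for every $\tau$ in a neighborhood of $\tau^0$.
\end{definition}

The same terms apply to \eqref{eq:dd}, with the $L^2$ norm of $\mathbf b$ on $[t-\max_k\tau_k,t]$. Exponential stability is the same property for the network and for \eqref{eq:dd}. It is unchanged if $L^2$ is replaced by $L^p$, $1\le p\le\infty$, or by $C^0$; see \cite[\S3.2]{BFLP} and \cite{CMS}. Our undecidability results therefore hold for all these norms.

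\subsection{Operators generated by modulation and delays}

Let $\mathcal T=\xQ[\cos y,\sin y]$. Given finitely many symbols $T_j$, a \emph{word} is a finite product of elements of $\mathcal T$ and of symbols $T_j^{\pm1}$. An \emph{expression} is a rational linear combination of words. It is \emph{causal} if no $T_j^{-1}$ occurs in it.

A \emph{representation with angles} $\theta_j$ consists of unitary operators $U,T_j$ on a complex Hilbert space such that
\begin{equation}\label{eq:rel}
T_jT_k=T_kT_j,\qquad UT_j=e^{\ii\theta_j}T_jU .
\end{equation}
An element of $\mathcal T$ acts by substituting $U$ for $e^{\ii y}$. We identify expressions that agree in every representation. The adjoint of an expression is again an expression. Two kinds of representations will be used.
\begin{itemize}
\item \emph{Time representations} act on $L^2(\xR)$ by $Uw(t)=e^{\ii\omega t}w(t)$ and $T_jw(t)=w(t-\tau_j)$, where $\omega,\tau_j>0$. Their angles are $\theta_j=\omega\tau_j$.
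\item \emph{Harmonic representations} act on $L^2(\xT)$ by $U\phi(y)=e^{\ii y}\phi(y)$ and $T_j\phi(y)=\zeta_j\phi(y-\theta_j)$. The \emph{phases} $\zeta_j$ are complex numbers of modulus $1$.
\end{itemize}
Since $T_jf=f(\cdot-\theta_j)T_j$ for $f\in\mathcal T$, we have
\begin{equation}\label{eq:central}
\begin{aligned}
(\cos\theta_j)\,T_j&=(\cos y)\,T_j\,(\cos y)+(\sin y)\,T_j\,(\sin y),\\
(\sin\theta_j)\,T_j&=(\sin y)\,T_j\,(\cos y)-(\cos y)\,T_j\,(\sin y).
\end{aligned}
\end{equation}
In particular, the scalar $\sin\theta_j$ is itself an expression.

\section{Results}\label{sec:results}

\subsection{Known results in the time-invariant case}

\begin{theorem}[Hale--Silkowski criterion {\cite[ch.~9, thm.~6.1]{Hale}}]\label{th:HS}
If the matrices $D_k$ are constant, the following properties of \eqref{eq:dd} are equivalent.
\begin{itemize}
\item[(i)] It is strongly stable at some $\tau$.
\item[(ii)] It is exponentially stable for all $\tau$.
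\item[(iii)] The spectral radius of $\sum_k\zeta_kD_k$ is less than $1$ whenever $|\zeta_1|=\dots=|\zeta_N|=1$.
\end{itemize}
\end{theorem}

For rational matrices, (iii) is a first-order statement about real numbers, so Tarski's algorithm \cite{Ta} decides it. The same algorithm decides exponential stability of \eqref{eq:tel}-\eqref{eq:bc} when all delays are exactly equal to the period, since the condition is then that $\sum_kD_k(y)$ has spectral radius less than $1$ for every $y$.

\subsection{Undecidability in the periodic case}

We first translate Diophantine equations into operator inequalities. Fix integers $m\ge2$ and $d\ge1$, and put $\nu=2m+2d-2$. Call $P\in\xZ[n_1,\dots,n_m]$ \emph{admissible} if its degree is at most $d$ and it has no zero whose coordinates are all negative integers.

\begin{theorem}\label{th:ineq}
From an admissible $P$ one can compute expressions $G,L_0,\dots,L_{m+3}$ in the symbols $T_0,\dots,T_{m+2}$ with the properties below, where $\|Lw\|^2=\sum_\alpha\|L_\alpha w\|^2$. Their words, and a bound on their coefficients, depend only on $m$ and $d$.
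\begin{itemize}
\item[(i)] In each time representation there is $\lambda>0$ such that $\|Lw\|\ge\lambda\|w\|$ for all $w$.
\item[(ii)] In any representation, if $P$ has no zero in $\xN^m$ or if $\sin\theta_0=0$, then $8\|Gw\|^2\le\|Lw\|^2$ for all $w$.
\item[(iii)] If $P$ has a zero in $\xN^m$, there is $c>0$ with the following property. For every small $\hbar>0$, there are a harmonic representation with angles $O(\sqrt\hbar)$ and a unit vector $\phi$, supported in $|y|\le O(\sqrt\hbar)$, such that
\[
\|G\phi\|^2-\|L\phi\|^2\ge c\,\hbar^{2\nu}.
\]
\end{itemize}
\end{theorem}

Theorem~\ref{th:ineq} is proved in Section~\ref{sec:ineq}. In Sections~\ref{sec:constr} to~\ref{sec:unstable} we build a network in which $L$ measures a loss and $G$ a gain, and obtain the main result.

\begin{theorem}\label{th:main}
There exist an integer $N$, integer matrices $A_1,A_2$, and an algorithm which, given a Turing machine, returns a matrix $A_0$ such that Assumption~\ref{ass} holds and the network \eqref{eq:tel}-\eqref{eq:bc} has the following properties.
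\begin{itemize}
\item[(i)] It is exponentially stable when all delays equal the period $2\pi/\omega$.
\item[(ii)] If the machine does not halt, it is exponentially stable for all $\omega>0$ and all $\tau\in(0,\infty)^N$.
\item[(iii)] If the machine halts, there is an open set $\mathcal O\subset\xT^N$, with $0$ in its closure, such that the network is exponentially unstable whenever $\tau_1,\dots,\tau_N$ are rationally independent and $\omega\tau\in\mathcal O$ modulo $2\pi$.
\end{itemize}
Moreover, $\det(Id+\mathbf A(t))$ does not depend on $t$.
\end{theorem}

\begin{theorem}\label{th:undec}
Let $N,A_1,A_2$ be as in Theorem~\ref{th:main}. For each property below, the set of matrices $A_0$ which meet Assumption~\ref{ass} and for which the network has that property is not recursively enumerable. In particular, each property is undecidable.
\begin{itemize}
\item[(a)] Strong stability at $\tau=(1,\dots,1)$, for $\omega=2\pi$.
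\item[(b)] Exponential stability for all $\tau$ (or for almost all $\tau$), for $\omega=2\pi$.
\item[(c)] Exponential stability for all $\omega$ (or for almost all, or for all large $\omega$), for any fixed choice of rationally independent delays.
\end{itemize}
\end{theorem}

\begin{proof}
If the machine does not halt, all these properties hold by Theorem~\ref{th:main}~(ii). Suppose that it halts. The open set $\{\tau:2\pi\tau\in\mathcal O\}$ meets every neighborhood of $(1,\dots,1)$, and almost all its points have rationally independent coordinates. Hence (a) and (b) fail. For rationally independent delays, $\{\omega>0:\omega\tau\in\mathcal O\}$ is open, and it is unbounded by Kronecker's theorem. Hence (c) fails. Thus the set of non-halting machines, which is not recursively enumerable, reduces to each of the sets in the statement.
\end{proof}

\begin{theorem}\label{th:dd}
The conclusions of Theorem~\ref{th:undec} hold for difference-delay systems \eqref{eq:dd} whose coefficients are trigonometric polynomials with rational coefficients. They remain true when the dimension, the number of delays and the degree are bounded by suitable constants, and the matrices $D_k$ have disjoint sets of nonzero columns.
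\end{theorem}

\begin{proof}
Since $\det(Id+\mathbf A)$ is a nonzero rational constant, the systems \eqref{eq:dd} attached to the networks of Theorem~\ref{th:main} are of this type.
\end{proof}

Consider any sufficient condition for strong stability that asks for a finite certificate which a computer can check, such as a rational solution of some member of a hierarchy of matrix inequalities. The networks it accepts form a recursively enumerable set. By Theorem~\ref{th:main}, it therefore misses a network that is stable for all delays and all frequencies. In this sense the dissipativity condition of \cite{BFLP} cannot be improved into an exact test.

\begin{remark}[Limits of the results]
The number $N$ is large, and we do not try to reduce it. The decay rate in Theorem~\ref{th:main}~(ii) is not claimed to be uniform in the delays. We do not settle the decidability of stability with a uniform margin, nor that of stability for a single, exactly specified choice of frequency and incommensurate delays.
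\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{A technical lemma}

The following is a crude but uniform version of the harmonic approximation for Harper's operator. Much finer asymptotics can be found in \cite{HS}.

\begin{lemma}\label{lem:harper}
Let $U,T$ be unitary operators with $UT=e^{\ii\theta}TU$ and $\sin\theta\ne0$, and let $h=2-\re U-\re T$. For each $E\in\spec h$ there is $n\in\xN$ such that
\[
\bigl|E-(n+\tfrac12)|\sin\theta|\bigr|\le CE^{3/2},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Replacing $T$ by $T^*$ if necessary, we assume $0<\theta<\pi$. The numbers $(n+\frac12)\sin\theta$ come within $1/2$ of every $E\ge0$. It is thus enough to treat $E\le E_*$, where $E_*\le1/16$ is a small absolute constant. Put
\[
X=\im U,\quad Y=\im T,\quad a=1-\re U,\quad b=1-\re T,\quad Z=X-\ii Y .
\]
Then $a,b\ge0$ and $h=a+b$. Also $X^2=2a-a^2$ and $2a=(U-1)^*(U-1)$, and likewise for $Y$, $b$, $T$. For $\alpha,\beta=\pm1$ we have $[U^\alpha,T^\beta]=\ii\alpha\beta\theta\,T^\beta U^\alpha+O(\theta^2)$ in operator norm. Summing these relations gives
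\begin{equation}\label{eq:comm}
\begin{aligned}
[U,b]&=\theta UY+O(\theta^2),\\
Z^*Z&=2h-a^2-b^2-\theta(1-b)(1-a)+O(\theta^2),\\
[h,Z]&=-\theta Z+\theta(Xb-\ii Ya)+O(\theta^2).
\end{aligned}
\end{equation}

Let $\psi$ be a unit vector with $\|(h-E)\psi\|\le\varrho$. Then $\|(U-1)\psi\|^2+\|(T-1)\psi\|^2\le2(E+\varrho)$. Since $[U-1,T-1]=(e^{\ii\theta}-1)TU$, it follows that
\[
|e^{\ii\theta}-1|\,|\langle TU\psi,\psi\rangle|\le2(E+\varrho),\qquad
|\langle TU\psi,\psi\rangle|\ge1-2\sqrt{E+\varrho}.
\]
Letting $\varrho\to0$, we find $\theta\le2\pi E$. This applies to the bottom of the spectrum too, so $h\ge\theta/2\pi$.

Now take $\varrho=\theta^2$. Both $\|(U-1)\psi\|$ and $\|Y\psi\|$ are $O(\sqrt E)$. Using $b\ge0$ and \eqref{eq:comm}, we get
\[
2\re\langle a\psi,b\psi\rangle=\re\langle(U-1)\psi,(U-1)b\psi\rangle\ge-\|(U-1)\psi\|\,\|[U,b]\psi\|\ge-CE^2 .
\]
Hence $\|a\psi\|^2+\|b\psi\|^2\le\|h\psi\|^2+CE^2=O(E^2)$, and \eqref{eq:comm} yields
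\begin{equation}\label{eq:ladder}
\|Z\psi\|^2=2E-\theta+O(E^2),\qquad \|(h-E+\theta)Z\psi\|\le C\theta E .
\end{equation}

If $E\le\theta$, then $h-E+\theta\ge\theta/2\pi$. Thus $\|Z\psi\|=O(E)$, and $E=\theta/2+O(E^2)$.

If $E>\theta$, then $\|Z\psi\|^2\ge E/2$ for $E_*$ small. By \eqref{eq:ladder} there is then $E'\in\spec h$ with
\[
|E'-E+\theta|\le C\theta\sqrt E\le\theta/2 .
\]
Repeating this step $n\le2E/\theta$ times, we reach a spectral value at most $\theta$. Therefore $E=(n+\frac12)\theta+O(E^{3/2})$. Finally, $(n+\frac12)(\theta-\sin\theta)=O(E^3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ineq}}\label{sec:ineq}

From now on $C$ denotes constants that depend only on $m$ and $d$. Let $|P|\ge1$ be the sum of the absolute values of the coefficients of $P$. The polynomial
\[
Q(s_0,\dots,s_m)=|P|^{-1}s_0^d\,P\Bigl(\frac{s_1}{s_0}-\frac12,\dots,\frac{s_m}{s_0}-\frac12\Bigr)
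\]
is homogeneous of degree $d$, with coefficients bounded by $C$. In view of \eqref{eq:central}, the following are expressions:
\begin{gather*}
s_j=\sin\theta_j\quad(0\le j\le m),\qquad \eta=\sin\theta_{m+1},\qquad r=s_0^2+\dots+s_m^2,\\
h=2-\re U-\re T_0,\qquad \Theta=s_0^2+\eta^2+h+(\re T_{m+1}-\tfrac13)^2,\\
F_j=(h-s_j)^2+\eta^2\quad(1\le j\le m),\qquad \Lambda=F_1T_{m+2}F_2T_{m+2}\cdots T_{m+2}F_m .
\end{gather*}
With a small rational $c_0>0$ depending only on $m$ and $d$, we set
\begin{gather*}
G=c_0|P|^{-2}\eta^{2m-2}s_0^{2d},\qquad L_j=\eta^{2m-2}r^ds_j\quad(0\le j\le m),\\
L_{m+1}=\eta^{2m-2}Q(s)^2,\qquad L_{m+2}=r^{d-1}\Lambda,\qquad L_{m+3}=\Theta^{\nu+1}.
\end{gather*}
The polynomial $P$ enters only through bounded rational coefficients, some of which may vanish.

\medskip
\emph{Proof of (i).} It suffices to bound $\Theta$ below by a positive constant. This is immediate unless $s_0=\eta=0$. In that case $\tau_0$ and $\tau_{m+1}$ are positive multiples of $\pi/\omega$, and $\Theta$ dominates the Fourier multiplier with continuous periodic symbol
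\[
1-\cos\xi\tau_0+(\cos\xi\tau_{m+1}-\tfrac13)^2 .
\]
If $\cos\xi\tau_0=1$, then $e^{\ii\xi\tau_{m+1}}$ is a root of unity. Hence $2\cos\xi\tau_{m+1}$ is an algebraic integer and differs from $2/3$. So the symbol has a positive minimum.

\medskip
\emph{Proof of (ii).} If $s_0=0$ then $G=0$. Assume that $s_0\ne0$ and that $P$ has no zero in $\xN^m$. Put $R=\sqrt r$ and $\Delta=\max_{1\le j\le m}\dist(s_j,\spec h)$. We claim that
\begin{equation}\label{eq:dioph}
|P|^{-1}|s_0|^d\le|Q(s)|+CR^{d-1}(\Delta+R^{3/2}).
\end{equation}
This is clear if $\Delta\ge R$. Otherwise each $s_j$, $j\ge1$, lies within $\Delta$ of a spectral value at most $2R$. Lemma~\ref{lem:harper} gives $n_j\in\xN$ such that $s_j'=(n_j+\frac12)|s_0|$ satisfies
\[
|s_j'-s_j|\le\Delta+CR^{3/2}.
\]
Put $s_0'=s_0$. Then $Q(s')=|P|^{-1}s_0^dP(n')$, where $n'_j=n_j$ for all $j$ if $s_0>0$, and $n'_j=-n_j-1$ for all $j$ if $s_0<0$. In both cases $P(n')$ is a nonzero integer. As $R\le\sqrt{m+1}$, the points $s$ and $s'$ lie in a ball of radius $CR$ about the origin, on which $|\nabla Q|\le CR^{d-1}$. This proves \eqref{eq:dioph}.

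Each $F_j$ is at least $\eta^2$, and one of them is at least $\Delta^2$. Thus $\|\Lambda w\|\ge\eta^{2m-2}\Delta^2\|w\|$. Squaring \eqref{eq:dioph} and multiplying by $c_0\eta^{2m-2}\|w\|$, we obtain
\[
\|Gw\|\le Cc_0\,\eta^{2m-2}\bigl(Q(s)^2+r^{d-1}\Delta^2+r^dR\bigr)\|w\|\le C'c_0\|Lw\|,
\]
where $C'$ depends only on $m$ and $d$. We choose $c_0\le1/(3C')$.

\medskip
\emph{Proof of (iii).} Let $P(n)=0$ with $n\in\xN^m$. The oscillator $\mathsf h=\frac12(u^2-\partial_u^2)$ on $L^2(\xR)$ has simple eigenvalues $k+\frac12$, $k\in\xN$, with normalized Hermite functions $\varphi_k$ as eigenvectors. Write $\mathsf T_af(u)=f(u-a)$. Each function $a\mapsto\langle\mathsf T_{-a}\varphi_k,\varphi_{k'}\rangle$ is real analytic. It is not identically zero, because its Fourier transform is a nonzero multiple of $\varphi_k\varphi_{k'}$. So we can fix $a$ such that
\[
\sigma=\prod_{j=1}^{m-1}\langle\mathsf T_{-a}\varphi_{n_j},\varphi_{n_{j+1}}\rangle\ne0 .
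\]
For $\kappa>0$, put
\[
\mathsf F_j=(\mathsf h-n_j-\tfrac12)^2+\kappa^2,\qquad
\Lambda_\kappa=\mathsf F_1\mathsf T_a\mathsf F_2\cdots\mathsf T_a\mathsf F_m .
\]
These are automorphisms of the Schwartz space. As $\kappa\to0$, the operator $\kappa^2\mathsf F_j^{-1}$ tends in norm to the orthogonal projection onto $\varphi_{n_j}$. Hence $f=\Lambda_\kappa^{-1}\varphi_{n_1}$ satisfies $\kappa^{2m}f\to\sigma\varphi_{n_m}$, while $\|\Lambda_\kappa f\|=1$. With $r_0=1+\sum_j(n_j+\frac12)^2$, we can therefore fix $\kappa$ so small that
\begin{equation}\label{eq:model}
r_0^{d-1}\|\Lambda_\kappa f\|<c_0|P|^{-2}\kappa^{2m-2}\|f\| .
\end{equation}
By density in the Schwartz space, \eqref{eq:model} also holds for some $f\in C_c^\infty(\xR)$ of norm $1$.

Consider the harmonic representation with angles
\[
\theta_0=\hbar,\qquad\theta_j=(n_j+\tfrac12)\hbar\quad(1\le j\le m),\qquad\theta_{m+1}=\kappa\hbar,\qquad\theta_{m+2}=a\sqrt\hbar ,
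\]
where $\re\zeta_{m+1}=1/3$ and the other phases equal $1$. Let $\phi(y)=\hbar^{-1/4}f(y/\sqrt\hbar)$ for $|y|\le\pi$.

In the variable $u=y/\sqrt\hbar$, each $T_j$ translates by a bounded amount. For small $\hbar$ all supports below thus stay inside $|y|<\pi$, and we may compute on the real line. Write $X_\hbar\to X$ if $X_\hbar f_\hbar\to Xf$ whenever $f_\hbar\to f$, where convergence of functions means uniform convergence of all derivatives with supports in a fixed compact set. This notion is compatible with sums and products.

We have $T_{m+2}=\mathsf T_a$. By Taylor's formula, $h/\hbar\to\mathsf h$, and $(\re T_{m+1}-\frac13)/\sqrt\hbar$ tends to a multiple of $\partial_u$. Consequently $\hbar^{-2m}\Lambda\to\Lambda_\kappa$, and $\Theta/\hbar$ has a limit. Also $\hbar^{-2}r\to r_0$ and $\hbar^{-d}Q(s)\to P(n)/|P|=0$. It follows that
\[
\hbar^{-\nu}\|G\phi\|\to c_0|P|^{-2}\kappa^{2m-2},\qquad
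\hbar^{-\nu}\|L_{m+2}\phi\|\to r_0^{d-1}\|\Lambda_\kappa f\|,
\]
and $\hbar^{-\nu}\|L_\alpha\phi\|\to0$ for $\alpha\ne m+2$. Now (iii) follows from \eqref{eq:model}. \qed

\subsection{Construction of the network}\label{sec:constr}

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is an integer polynomial $W(e,n_1,\dots,n_{m-1})$ such that Turing machine number $e$ halts on the empty input if and only if $W(e,\cdot)$ has a zero in $\xN^{m-1}$. We use
\[
P=W(e,n_1,\dots,n_{m-1})^2+n_m^2 .
\]
This polynomial is admissible, with $m$ and $d$ independent of $e$, and it has a zero in $\xN^m$ exactly when the machine halts. Let $G,L_\alpha$ be given by Theorem~\ref{th:ineq}, and put
\[
H=\sum_\alpha L_\alpha^*L_\alpha-G^*G .
\]

\emph{Step 1: a causal form.} Add a symbol $T_{m+3}$ and set $J=T_0T_1\cdots T_{m+3}$. For any expression $X$ and all large $M$, the expression $J^MX$ can be written in causal form. Indeed, by \eqref{eq:rel} and the addition formulas, $X$ is a sum of terms $T^\beta gf$, where $\beta$ is an integer multi-index, $f\in\mathcal T$, and $g$ is a monomial in the scalars $\cos\theta_j,\sin\theta_j$. After multiplication by $J^M$ all exponents exceed the degree of $g$. Then \eqref{eq:central} absorbs each factor of $g$ into one factor $T_j$.

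Choose $M_1$, and then $M\ge1$, so that
\[
X^\flat=J^{M_1}X\qquad\text{and}\qquad X^\sharp=J^M(X^\flat)^*
\]
are causal for all $X\in\{G,L_0,\dots,L_{m+3}\}$. Let $\varepsilon\in(0,1)$ be a rational number depending only on $m$ and $d$, to be fixed in Section~\ref{sec:stable}. We have
\begin{equation}\label{eq:nominal}
J^M-\varepsilon\Bigl(\sum_\alpha L_\alpha^\sharp L_\alpha^\flat-G^\sharp G^\flat\Bigr)=J^M(Id-\varepsilon H).
\end{equation}

\emph{Step 2: independent delays.} On the left of \eqref{eq:nominal}, without multiplying out the products, replace each occurrence of a symbol $T_j$ by a new symbol $T_\ell$ of its own. We call $j=j(\ell)$ the \emph{class} of $\ell$, and denote by $\mathcal L_j\neq\varnothing$ the set of indices of class $j$. Marking the modified expressions with a tilde, we obtain
\[
B=\widetilde{J^M}-\varepsilon\Bigl(\sum_\alpha\widetilde{L_\alpha^\sharp}\,\widetilde{L_\alpha^\flat}-\widetilde{G^\sharp}\,\widetilde{G^\flat}\Bigr).
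\]
Define
\[
\Pi=\prod_{j=0}^{m+3}\Pi_j,\quad\text{where}\quad\Pi_j=\frac1{|\mathcal L_j|}\sum_{\ell\in\mathcal L_j}T_\ell,
\]
and put
\[
\chi=1-\Bigl(\frac{1-\cos y}2\Bigr)^{2\nu+1},\qquad\Psi=\chi B\Pi\chi .
\]
Let $\delta\ge1$ bound the sum of the degrees of the trigonometric polynomials in each word of $\Psi$. For each integer $q$ with $0<|q|\le\delta$, add two more symbols $T_q',T_q''$, and set
\[
\Gamma=\prod_{0<|q|\le\delta}\frac{T_q'+T_q''}2,\qquad\Phi=\Gamma\Psi .
\]

\emph{Step 3: wiring.} Take one line for each symbol $T_\ell$, $T_q'$, $T_q''$. We call these the \emph{main} lines and denote their number by $N_0$. Each $T_\ell$ occurs once in $B$ and once in $\Pi$. We realize the first occurrence by the forward wave of line $\ell$, and the second by its backward wave. The symbols in $\Gamma$ are realized by forward waves, and nothing is sent backward on those lines.

The formula $\Gamma\chi B\Pi\chi$ is now a block diagram without loops, made of these waves, of sums, and of multiplications by functions $f(\omega t)$ with $f\in\mathcal T$. Its output $z(t)$ is the mean of two arriving waves. We close the loop by using $z$ as its input. Every departing wave is then a linear combination of arriving ones:
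\begin{equation}\label{eq:scatter}
\mathbf b_{\rm main}(t)=S(\omega t)\,\mathbf a_{\rm main}(t).
\end{equation}
Here $S$ is a matrix of size $2N_0$ with entries in $\mathcal T$, of degree at most some $\delta'$ independent of $P$.

\medskip
\emph{Step 4: sinusoidal couplings.} For $f\in\xR^{2N_0}$, let $p$ be the list of the vectors $p_{kl}=(\cos y)^k(\sin y)^lf$, for $0\le k,l\le\delta'$. The relations
\[
p_{00}=f,\qquad p_{k+1,0}=(\cos y)\,p_{k0},\qquad p_{k,l+1}=(\sin y)\,p_{kl}
\]
take the form $p=\mathcal N(y)p+\mathcal Bf$, where $\mathcal N$ is strictly triangular and linear in $(\cos y,\sin y)$. There is a constant rational matrix $\mathcal C$ such that $(Id-S(y))f=\mathcal Cp$. The matrix
\[
\mathcal M(y)=\begin{pmatrix}0&0&Id\\0&Id-\mathcal N(y)&-\mathcal B\\ Id&-\mathcal C&0\end{pmatrix}
\]
has determinant $\pm1$, and the upper left block of its inverse is $Id-S(y)$.

Attach the first block of coordinates to the $2N_0$ ends of the main lines. Attach each remaining coordinate to the left end of a new, \emph{auxiliary} line. On all these ends we set $\mathbf A(t)=2\mathcal M(\omega t)-Id$, and at the right end of each auxiliary line we impose $v=i$. Then $\mathbf A$ has the form \eqref{eq:bc} and $\det(Id+\mathbf A)$ is a nonzero constant. Only $\mathcal C$, and hence only $A_0$, depends on the machine. This dependence is computable, since $c_0$ and $\varepsilon$ are fixed rational numbers.

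By \eqref{eq:waves}, no wave departs from the right end of an auxiliary line. So nothing arrives at the left ends of these lines for $t>\max_k\tau_k$, or for $t>0$ if their backward waves vanish initially. From that time on, \eqref{eq:waves} reduces to \eqref{eq:scatter} on the main lines.

\subsection{Proof of Theorem~\ref{th:main} (i) and (ii)}\label{sec:stable}

Fix $\omega$ and the delays of all lines, and work in the time representation. Pick one line in each class $j$, and let $T_j$ and $\theta_j$ be its delay operator and angle. This gives a meaning to $G$ and $L_\alpha$. In both cases (i) and (ii), Theorem~\ref{th:ineq} provides $\lambda>0$ such that
\begin{equation}\label{eq:hyp}
8\|Gw\|^2\le\|Lw\|^2,\qquad\|Lw\|\ge\lambda\|w\|,\qquad w\in L^2(\xR).
\end{equation}

\emph{Fact.} If $\varepsilon$ is small enough, depending only on $m$ and $d$, then $\|\Phi\|<1$ on $L^2(\xR)$.

\medskip
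\emph{Proof of the Fact.} We measure the mismatch within classes by
\[
\mu(w)=\max_\ell\Bigl(\|(T_\ell-T_{j(\ell)})w\|+|e^{\ii\theta_\ell}-e^{\ii\theta_{j(\ell)}}|\,\|w\|\Bigr).
\]
A word in the symbols $T_\ell^{\pm1}$ expands into terms $U^k\prod_\ell e^{\ii k_\ell\theta_\ell}T_\ell^{\beta_\ell}$. The factors to the right of $U^k$ are commuting unitaries. By telescoping, replacing each $\ell$ by $j(\ell)$ changes the image of $w$ by at most a constant times $\mu(w)$, the constant depending only on the word.

For $X\in\{G,L_0,\dots,L_{m+3}\}$, both $\widetilde{X^\flat}w$ and $(\widetilde{X^\sharp})^*\widetilde{J^M}w$ therefore lie within $C\mu(w)$ of $X^\flat w$, whose norm is $\|Xw\|$. Hence
\[
\tfrac12\|Xw\|^2-C\mu(w)^2\le\re\bigl\langle\widetilde{X^\sharp}\widetilde{X^\flat}w,\widetilde{J^M}w\bigr\rangle\le2\|Xw\|^2+C\mu(w)^2 .
\]
Write $Bw=w_1-\varepsilon w_2$ with $w_1=\widetilde{J^M}w$. By \eqref{eq:hyp},
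\[
\re\langle w_2,w_1\rangle\ge\tfrac14\|Lw\|^2-C\mu(w)^2,\qquad\|w_2\|^2\le C\bigl(\|Lw\|^2+\mu(w)^2\bigr).
\]
As $\|w_1\|=\|w\|$, we get for small $\varepsilon$
\begin{equation}\label{eq:B}
\|Bw\|^2\le\|w\|^2-\frac\varepsilon4\|Lw\|^2+C\varepsilon\,\mu(w)^2 .
\end{equation}

Since $\Gamma$ and $\chi$ are contractions, it is enough to show that $\|\chi B\Pi\|<1$. Let $\|z\|=1$ and $w=\Pi z$. We may assume that $\|\chi Bw\|\ge1-\varepsilon$. The operators $\Pi_j$ are contractions which commute with all delays, and
\[
\frac1{2|\mathcal L_j|^2}\sum_{\ell,\ell'\in\mathcal L_j}\|(T_\ell-T_{\ell'})z\|^2=1-\|\Pi_jz\|^2\le1-\|w\|^2 .
\]
It follows that
\begin{equation}\label{eq:mis}
\|(T_\ell-T_{j(\ell)})w\|^2\le C(1-\|w\|^2).
\end{equation}

Next we compare the angles. We have $\|w_1\|\le1$ and $\|w_2\|\le C$, so that $\|\chi w_1\|\ge1-C\varepsilon$. Together with the pointwise bound $1-\cos y\le\frac14+C(1-\chi(y)^2)$, this gives $\re\langle Uw_1,w_1\rangle\ge1/2$ for small $\varepsilon$. As $w_1$ is a translate of $w$, we deduce that $|\langle Uw,w\rangle|\ge1/2$. Now $\langle UT_\ell w,T_\ell w\rangle=e^{\ii\theta_\ell}\langle Uw,w\rangle$, and therefore
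\[
|e^{\ii\theta_\ell}-e^{\ii\theta_{j(\ell)}}|\le4\|(T_\ell-T_{j(\ell)})w\| .
\]
By \eqref{eq:mis}, we conclude that $\mu(w)^2\le C(1-\|w\|^2)$. For small $\varepsilon$, \eqref{eq:hyp} and \eqref{eq:B} then give
\[
\|\chi Bw\|^2\le\Bigl(1-\frac{\varepsilon\lambda^2}4\Bigr)\|w\|^2+\frac12\bigl(1-\|w\|^2\bigr)\le\max\Bigl\{1-\frac{\varepsilon\lambda^2}4,\frac12\Bigr\}.
\]
This proves the Fact, and fixes $\varepsilon$.

\medskip
The operator $\Phi$ is a finite sum of positive delays multiplied by bounded functions. Hence $\Phi_\gamma=e^{\gamma t}\Phi e^{-\gamma t}$ depends continuously on $\gamma$ in norm, and $\|\Phi_\gamma\|<1$ for some $\gamma>0$.

Consider a solution of the network, and let $z$ be the output defined in Step~3, extended by zero for $t<0$. For $t>t_1=3\sum_k\tau_k$ we have $z=\Phi z$, and every wave is a finite combination of delayed values of $z$ with bounded coefficients. Thus $f=z-\Phi z$ is supported in $[0,t_1]$. Its $L^2$ norm is bounded by a multiple of that of the initial data. By causality $z=\sum_{n\ge0}\Phi^nf$, so
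\[
\|e^{\gamma t}z\|_{L^2}\le(1-\|\Phi_\gamma\|)^{-1}\|e^{\gamma t}f\|_{L^2}.
\]
An estimate of the same kind follows for all waves. This is exponential stability. \qed

\subsection{Proof of Theorem~\ref{th:main} (iii)}\label{sec:unstable}

Assume that $P$ has a zero in $\xN^m$.

\medskip
\emph{Fact.} There is an open set $\mathcal O_0\subset\xT^{N_0}$, with $0$ in its closure, such that for each $\theta\in\mathcal O_0$ the operator $\Phi$ has an eigenvalue of modulus greater than $1$ in some harmonic representation with angles $\theta$.

\medskip
\emph{Proof of the Fact.} Take the angles, the phases and the vector $\phi$ of Theorem~\ref{th:ineq}~(iii). Complete them by
\[
\theta_{m+3}=-\sum_{j\le m+2}\theta_j,\qquad\zeta_{m+3}=\prod_{j\le m+2}\zeta_j^{-1},
\]
so that $J=Id$. Give each line of class $j$ the angle $\theta_j$ and the phase $\zeta_j$. Then $\Pi=Id$, and by \eqref{eq:nominal} the operator $\Psi=\chi(Id-\varepsilon H)\chi$ is self-adjoint. Since $\|H\|\le C$ and $\|\chi\phi-\phi\|=O(\hbar^{2\nu+1})$, we have
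\[
\langle\Psi\phi,\phi\rangle\ge1+\varepsilon c\,\hbar^{2\nu}-O(\hbar^{2\nu+1})>1
\]
for small $\hbar$. Fix such an $\hbar$. By density, we may replace $\phi$ with a trigonometric polynomial of norm $1$ for which $\langle\Psi\phi,\phi\rangle>1$.

Let $K$ be a large integer, and let $\mathcal E_K$ be the span of the functions $e^{\ii py}$ with $|p|\le K$. For all angles and phases, $\Psi$ maps $\mathcal E_K$ into $\mathcal E_{K+\delta}$. Put $p_q=\operatorname{sgn}(q)(K+|q|)$. For arbitrary angles $\theta_q',\theta_q''$ of $T_q',T_q''$, choose their phases as
\[
\zeta_q'=1,\qquad\zeta_q''=-e^{\ii p_q(\theta_q''-\theta_q')}.
\]
Then $T_q'+T_q''$ annihilates $e^{\ii p_qy}$. The operator $\Gamma$ is diagonal in the Fourier basis and maps $\mathcal E_{K+\delta}$ into $\mathcal E_K$, so $\mathcal E_K$ is invariant under $\Phi$. Keeping the other phases fixed, we see that $\Phi|_{\mathcal E_K}$ is a finite matrix depending continuously on the angles of all $N_0$ main lines.

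Consider the point where the lines of each class have the angles chosen above, and $\theta_q'=-\theta_q''=\pi/(2p_q)$. There $\zeta''_q=1$, and $\Gamma$ multiplies $e^{\ii py}$ by $\prod_q\cos(\pi p/(2p_q))$. Its restriction $\Gamma_K$ to $\mathcal E_K$ is positive definite, and $\Gamma_K^{-1}\phi\to\phi$ as $K\to\infty$. If $\Psi_K$ denotes the compression of $\Psi$ to $\mathcal E_K$, then $\Phi|_{\mathcal E_K}=\Gamma_K\Psi_K$ is similar to the Hermitian matrix $\Gamma_K^{1/2}\Psi_K\Gamma_K^{1/2}$. It therefore has an eigenvalue at least
\[
\langle\Psi\phi,\phi\rangle\big/\langle\Gamma_K^{-1}\phi,\phi\rangle,
\]
which exceeds $1$ for large $K$. By continuity of eigenvalues, one of modulus greater than $1$ persists in a neighborhood of this point. The point is arbitrarily close to $0$ when $\hbar$ is small and $K$ is large. Taking for $\mathcal O_0$ the union of these neighborhoods proves the Fact.

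\medskip
Let $\mathcal O=\mathcal O_0\times\xT^{N-N_0}$. Suppose that the delays are rationally independent and that $\omega\tau\in\mathcal O$. Let $\rho>1$ be the modulus of the eigenvalue given by the Fact. Using \eqref{eq:rel}, write
\[
\Phi^n=\sum_{\beta\in I_n}f_\beta\,T^\beta,\qquad I_n\subset\{0,\dots,2n\}^{N_0}.
\]
The $f_\beta$ are real trigonometric polynomials which depend on the angles, but not otherwise on the representation. The exponents of $T_1'$ and $T_1''$ add up to $n$ in each term, so the sets $I_n$ are pairwise disjoint. In the harmonic representation we find
\begin{equation}\label{eq:lower}
\rho^n\le\sum_{\beta\in I_n}\|f_\beta\|_\infty .
\end{equation}

We return to the time domain by means of narrow pulses, as in \cite[\S4]{BFLP}. For a real $g\in L^2(\xR)$ supported in $[-2\pi/\omega,0]$, the locally finite sum
\[
z_g(t)=\sum_{n\ge0}\Phi^ng(t)=\sum_{n\ge0}\sum_{\beta\in I_n}f_\beta(\omega t)\,g(t-\beta\cdot\tau)
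\]
satisfies $z_g=\Phi z_g$ for $t>0$. Feed $z_g$ into the block diagram of Step~3, and let the backward waves on the auxiliary lines be zero. This produces a solution of the network for $t>0$, with output $z_g$.

Fix $\gamma>0$ such that $2\gamma\sum_k\tau_k<\log\rho$. If the network were not exponentially unstable, $e^{-\gamma t}z_g$ would lie in $L^2(\xR)$ for every $g$. By the closed graph theorem, there would be $C_1$ with $\|e^{-\gamma t}z_g\|\le C_1\|g\|$.

The numbers $\beta\cdot\tau$ are distinct and have no finite accumulation point. Fix $\beta$ and $t_0\in(-2\pi/\omega,0)$, and let $g$ be the indicator function of $[t_0,t_0+\varrho]$. For small $\varrho$ we have $z_g(t)=f_\beta(\omega t)$ on the translate of this interval by $\beta\cdot\tau$. Letting $\varrho\to0$ gives
\[
|f_\beta(\omega t_0+\omega\,\beta\cdot\tau)|\le C_1e^{\gamma\,\beta\cdot\tau}.
\]
Since $t_0$ ranges over a period, $\|f_\beta\|_\infty\le C_1e^{\gamma\,\beta\cdot\tau}$. Then \eqref{eq:lower} yields
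\[
\rho^n\le C_1(2n+1)^{N_0}\exp\Bigl(2n\gamma\sum_k\tau_k\Bigr)\qquad\text{for all }n,
\]
which contradicts the choice of $\gamma$. This completes the proof of Theorem~\ref{th:main}. \qed

\end{document}
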